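\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Pj}{\mathrm{P}_{\mathrm{j}}}
\newcommand{\Pjs}{\mathrm{P}_{\mathrm{js}}}
\newcommand{\K}{\mathrm{K}}

\begin{document}

\title{Second Order Analysis for Joint Source-Channel Coding
with a Single Information Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yaguchi and Hayashi on the second
order rate for sending a Markovian source over a discrete memoryless channel
whose dispersion need not be unique. The earlier converse proofs attach a
reference distribution, and hence an information density, to each input type.
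We keep only the information density of the direct part, and subtract from it
a nonnegative penalty that depends on the channel output alone. The converse
then needs only the law of large numbers and the central limit theorem for one
fixed bounded function. Vanishing variances are covered by the same proof.
\end{abstract}

\section{Introduction}

Second order analysis determines the term of order $\sqrt n$ in the optimal
coding length at block length $n$. For a discrete memoryless channel with a
uniform message, this term is a Gaussian quantile \cite{Str,Hay,PPV}. Its
variance is that of the information density under a capacity-achieving input
distribution. When several inputs achieve the capacity $C$, this variance
ranges over an interval $[V_-,V_+]$, and the relevant end point depends on the
error probability.

For a non-uniform message, Wang, Ingber and Kochman \cite{WIK} and Kostina and
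Verd\'u \cite{KV} showed that the variances of the source and the channel add
when $V_-=V_+$. Yaguchi and Hayashi \cite[Theorem 2]{YH} settled the general
case, for a Markovian source. They found that the encoder should choose
between $V_-$ and $V_+$ according to the probability of the message, so that
the limiting error probability is a switched Gaussian convolution. Their
direct part announces this choice in a header. Their converse has seven steps.
It mixes output distributions over all input types, splits the codewords by
their mutual information, slices the source into cells, and passes from
Riemann sums to an integral.

Recently, Baghali Khanian, Hayashi, Leung, Salek and Smith \cite{BHLSS}
extended the theorem to classical-quantum channels. Specialized to classical
channels, their proof is the simplest one known to us. They remove the header,
and they describe the limit through a random threshold independent of the
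source. However, their converse still compares a codeword of type $P$ with the
output distribution $PW$ induced by $P$. In this approach, the information
density $\log(W(y|x)/PW(y))$ changes with the codeword, and in general it is
not bounded uniformly in $P$. One therefore needs a normal approximation for a
whole family of densities, together with control of their variances as $P$
moves.

In this paper, we dispense with this family. Let $\imath_n$ be the information
density with respect to the capacity-achieving output distribution $Q$, and
let $q_{y^n}$ be the empirical distribution of the output $y^n$. We show that
the usual converse bound remains valid, up to a polynomial factor, for
\begin{equation}
\jmath_n(x^n,y^n):=\imath_n(x^n,y^n)-nD(q_{y^n}\|Q). \label{pen}
\end{equation}
Suppose that the types of a sequence of codewords converge to $P$. Then
$\jmath_n/n$ converges in probability to the mutual information of $P$, which
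disposes of every $P$ that misses the capacity. If $P$ achieves the capacity,
we drop the penalty and apply the central limit theorem to $\imath_n$. This is
the new part of the proof. The direct part is the classical form of that in
\cite{BHLSS}, and we prove it in full. Besides elementary probability, we quote
only the optimality condition for the capacity and two standard central limit
theorems. No coding theorem is assumed.

Section \ref{S2} fixes the notation and states these three facts.
Section \ref{S3} recalls the limit distribution.
Section \ref{S4} proves two single shot bounds.
Section \ref{S5} states and proves the theorem, and
Section \ref{S6} compares the proofs.

\section{Notations and Information Quantities}\label{S2}

\subsection{Channel}

Alphabets are finite and logarithms are natural. For a channel $W$ from $\cX$
to $\cY$, we write $W_x:=W(\cdot|x)$. An input distribution $P$ gives the
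joint distribution $P\times W$ and the output distribution $PW$. We write
$P^{\times n}$ for the $n$-fold product of $P$, $D(\cdot\|\cdot)$ for the
relative entropy, and $\Rightarrow$ for convergence in distribution. The
Gaussian distribution $N(0,v)$ has distribution function $\Phi_v$, where
$\Phi_0$ is the indicator function of $[0,\infty)$.

The mutual information and the conditional information
variance\footnote{The inner average is over $W_x$. The displayed definition in
\cite{YH} has the weight $PW$ in this place, which is a misprint.} are
\[
I(P):=\sum_x P(x)D(W_x\|PW),\qquad
V(P):=\sum_x P(x)\Var_{W_x}\Big[\log\frac{W_x(Y)}{PW(Y)}\Big].
\]
Let $C:=\max_P I(P)$ and $\Pi:=\{P: I(P)=C\}$. Let $V_+$ and $V_-$ be the
supremum and the infimum of $V$ on $\Pi$.

\begin{proposition}[{\cite[Theorem 4.5.1]{Gal}}]\label{KKT}
There is a distribution $Q$ on $\cY$ such that $D(W_x\|Q)\le C$ for every
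$x\in\cX$.
\end{proposition}

We fix this $Q$ and delete the output letters that no input can produce. Then
$Q(y)>0$ for all $y$. Put
\[
d(x):=D(W_x\|Q),\qquad
v(x):=\Var_{W_x}\Big[\log\frac{W_x(Y)}{Q(Y)}\Big].
\]
Splitting the logarithm, we have, for every $P$,
\begin{equation}
I(P)=\sum_x P(x)d(x)-D(PW\|Q). \label{id}
\end{equation}
Since $d(x)\le C$, it follows that every $P\in\Pi$ satisfies
\begin{equation}
PW=Q,\qquad d(x)=C\ \text{ whenever }P(x)>0,\qquad
V(P)=\sum_x P(x)v(x). \label{opt}
\end{equation}
In particular, $V$ is continuous on the compact set $\Pi$, so $V_+$ and $V_-$
are attained by some $P^+,P^-\in\Pi$.

\subsection{Markovian process and central limit theorems}

The source $M^k=(M_1,\dots,M_k)$ is a Markov chain on $\cM$ with an irreducible
and aperiodic transition matrix $W_s$ and any initial distribution. Let
$\lambda_\theta$ be the Perron-Frobenius eigenvalue of the matrix
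$(W_s(m|m')^{1+\theta})_{m,m'}$. The entropy rate $H$ and the varentropy rate
$V_s$, written $H^{W_s}(M)$ and $V^{W_s}(M)$ in \cite{YH}, are defined by
$\log\lambda_\theta=-\theta H+\theta^2V_s/2+o(\theta^2)$ as $\theta\to0$.

\begin{proposition}[Central limit theorem for Markov chains, e.g., \cite{WH}]
\label{MCLT}
As $k\to\infty$, we have
$(-\log P_{M^k}(M^k)-kH)/\sqrt k\Rightarrow N(0,V_s)$.
\end{proposition}

\begin{proposition}[{Lyapunov, \cite[Theorem 27.3]{Bil}}]\label{CLT}
For each $n$, let $\xi_{n,1},\dots,\xi_{n,n}$ be independent. If
$\sup_{n,i}\E|\xi_{n,i}|^3<\infty$ and $\frac1n\sum_i\Var[\xi_{n,i}]\to v\ge0$,
then $\frac1{\sqrt n}\sum_i(\xi_{n,i}-\E\xi_{n,i})\Rightarrow N(0,v)$.
\end{proposition}

The case $v=0$ of Proposition \ref{CLT} is Chebyshev's inequality.

\section{Switched Gaussian Convolution Distribution}\label{S3}

Given $w\ge0$ and $S\sim N(0,w)$, we define
\[
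F(t):=\min\{\Phi_{V_+}(t),\Phi_{V_-}(t)\},\qquad
\Psi(R):=\E\,F(R-S).
\]
For positive variances, $\Psi$ is the switched Gaussian convolution
$\Psi[w,V_+,V_-]$ of \cite{YH}. Since $v\mapsto\Phi_v(t)$ is monotone on
$[0,\infty)$ for each $t\ne0$, we have
\begin{equation}
\Phi_v(t)\ge F(t)\qquad\text{for } v\in[V_-,V_+],\ t\neq0. \label{mono}
\end{equation}

A minimum of finitely many distribution functions is a distribution function.
So, as in \cite[Section 2.1]{BHLSS}, we may take a random variable $T$ with
distribution function $F$, independent of $S$, and write
$\Psi(R)=\Pr\{S+T\le R\}$. If $w>0$ or $V_->0$, one of $S$ and $T$ has a
positive density on $\mathbb R$, so $\Psi$ is continuous and strictly
increasing. Otherwise, $\Psi(R)$ equals $0$ for $R<0$ and $\Phi_{V_+}(R)$ for
$R\ge0$. In both cases, for $\varepsilon\in(0,1)$, the quantile
$\Psi^{-1}(\varepsilon):=\inf\{R:\Psi(R)\ge\varepsilon\}$ satisfies
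\begin{equation}
\Psi(R')<\varepsilon<\Psi(R'')\qquad\text{whenever }
R'<\Psi^{-1}(\varepsilon)<R''. \label{quant}
\end{equation}

The next lemma performs the average over the source in both parts of the proof.

\begin{lemma}\label{avg}
Let $F_n$ be distribution functions with $F_n(t)\to F(t)$ for all $t\ne0$. If
$L_n\Rightarrow R-S$ and $\Psi$ is continuous at $R$, then
$\E\,F_n(L_n)\to\Psi(R)$.
\end{lemma}

\begin{proof}
Take $T_n$ with distribution function $F_n$, independent of $L_n$. Then
$T_n\Rightarrow T$, and independence gives $T_n-L_n\Rightarrow S+T-R$. The
limit has no atom at $0$. Hence
$\E\,F_n(L_n)=\Pr\{T_n-L_n\le0\}\to\Psi(R)$.
\end{proof}

\section{Single Shot Setting}\label{S4}

\subsection{Problem formulation}

A message $M\sim P_M$ with values in a finite set is mapped to the input
$\mathsf e(M)$ of a channel $W$. It is estimated from the output $Y$ as
$\mathsf d(Y)$. We denote by $\Pjs(P_M,W)$ the minimum of
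$\Pr\{\mathsf d(Y)\ne M\}$ over all codes $(\mathsf e,\mathsf d)$. The two
bounds below are variants of \cite[Lemmas 3.8.1 and 3.8.2]{Han}.

\subsection{Direct part}

Each message may have its own input distribution, provided that the output
distribution is the same for all messages. This observation appears in
\cite[Section III-A]{STD} for unequal message protection, and in \cite{BHLSS}
for the present problem.

\begin{lemma}\label{dir}
For each message $m$, let $P_m$ be an input distribution with $P_mW=Q_Y$, where
$Q_Y$ does not depend on $m$. Then, for any $c>0$,
\[
\Pjs(P_M,W)\le\sum_m P_M(m)\,(P_m\times W)
\{P_M(m)W_X(Y)\le c\,Q_Y(Y)\}+\frac1c .
\]
\end{lemma}

\begin{proof}
Draw the codewords $X_m\sim P_m$ independently. We say that $m$ passes when
$P_M(m)W_{X_m}(Y)>c\,Q_Y(Y)$. The decoder outputs a passing message if there is
one, and any message otherwise. The sum in the bound is the probability that
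the transmitted message does not pass. When $m$ is transmitted and $m'\ne m$,
the output $Y$ has distribution $Q_Y$ and is independent of $X_{m'}$. By
Markov's inequality, $m'$ then passes with probability at most $P_M(m')/c$.
These terms add up to at most $1/c$. Some realization of the codewords does at
least as well as the average.
\end{proof}

\subsection{Converse part}

\begin{lemma}\label{con}
For any function $\mu:\cY\to(0,\infty)$ and any $c>0$,
\[
\Pjs(P_M,W)\ge\sum_m P_M(m)\min_x W_x\{P_M(m)W_x(Y)\le c\,\mu(Y)\}
-c\sum_y\mu(y).
\]
\end{lemma}

\begin{proof}
Fix a code, and let $\mathcal E$ be the event
$P_M(M)W_{\mathsf e(M)}(Y)\le c\,\mu(Y)$. Its probability is at least the first
sum in the bound. For each $y$, only the pair $(\mathsf d(y),y)$ is decoded
correctly, and this pair has probability at most $c\,\mu(y)$ if it lies in
$\mathcal E$. Thus
$\Pr\{\mathsf d(Y)\ne M\}\ge\Pr(\mathcal E)-c\sum_y\mu(y)$.
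\end{proof}

\section{$n$-fold Discrete Memoryless Channel}\label{S5}

\subsection{Formulation and notations}

We send $M^k$ through the channel
$W_{x^n}:=W_{x_1}\times\dots\times W_{x_n}$. Let $\Pj(k,n)$ be the minimum
error probability, and let
$\K(n,\varepsilon):=\sup\{k:\Pj(k,n)\le\varepsilon\}$. We assume $C>0$ and
$H>0$, as is implicit in \cite{YH}, and we define $\Psi$ with $w:=CV_s/H$. The
only information density that we use is
\[
\imath_n(x^n,y^n):=\sum_{i=1}^n\log\frac{W(y_i|x_i)}{Q(y_i)} .
\]
With probability one, its terms lie in a fixed finite set of real numbers.

\subsection{Second order analysis}

\begin{theorem}[{\cite[Theorem 2]{YH}}]\label{main}
Let $R\in\mathbb R$, and let $k_n$ be integers with
$k_nH=nC+\sqrt n\,R+o(\sqrt n)$. Unless $V_s=V_-=R=0$, we have
\begin{equation}
\lim_{n\to\infty}\Pj(k_n,n)=\Psi(R). \label{T1}
\end{equation}
Moreover, in all cases and for every $\varepsilon\in(0,1)$,
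\begin{equation}
\lim_{n\to\infty}\frac{\K(n,\varepsilon)H-nC}{\sqrt n}
=\Psi^{-1}(\varepsilon). \label{T2}
\end{equation}
\end{theorem}

\begin{remark}
The point excluded from \eqref{T1} lies outside the formula of \cite{YH}, which
is written with Gaussian densities. No value of $\Psi(0)$ can make \eqref{T1}
true there; see also \cite[Remark 2.4]{BHLSS}. Indeed, for uniform bits and a
noiseless binary channel, $\Pj(n,n)=0$ while $\Pj(n+1,n)=1/2$.
\end{remark}

We prove \eqref{T1} in Subsections \ref{Sd} and \ref{Sc}, and deduce \eqref{T2}
in Subsection \ref{Sk}. Under the hypothesis of \eqref{T1}, $\Psi$ is
continuous at $R$. Since $k_n/n\to C/H$, Proposition \ref{MCLT} and the
symmetry of $S$ give
\begin{equation}
L_n:=\frac{-\log P_{M^{k_n}}(M^{k_n})-nC}{\sqrt n}\Rightarrow R-S .
\label{src}
\end{equation}
So Lemma \ref{avg} applies to $L_n$.

\subsection{Direct part}\label{Sd}

Define the distribution function
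\[
A_n(t):=\min_{P\in\{P^+,P^-\}}(P\times W)^{\times n}
\{\imath_n(X^n,Y^n)\le nC+\sqrt n\,t+n^{1/4}\}.
\]
By \eqref{opt}, under $(P^\pm\times W)^{\times n}$ the terms of $\imath_n$ are
independent with mean $C$ and variance $V_\pm$. Hence Proposition \ref{CLT}
gives $A_n(t)\to F(t)$ for $t\ne0$.

To each message we assign $P^{\times n}$, where $P$ attains the minimum when
$t$ is the value of $L_n$ at this message. By \eqref{opt}, both choices have
the output distribution $Q^{\times n}$. Lemma \ref{dir} with $c=e^{n^{1/4}}$
and Lemma \ref{avg} now yield
\[
\Pj(k_n,n)\le\E\,A_n(L_n)+e^{-n^{1/4}}\to\Psi(R).
\]

\subsection{Converse part}\label{Sc}

\noindent{\it Step (i):} We first bound the error probability in terms of the
penalized density $\jmath_n$ of \eqref{pen}. Recall that $q_{y^n}$ is the
empirical distribution of $y^n$, and put
\[
\mu(y^n):=\prod_{i=1}^n q_{y^n}(y_i)
=Q^{\times n}(y^n)\,e^{nD(q_{y^n}\|Q)} .
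\]
Then $\jmath_n(x^n,y^n)=\log(W_{x^n}(y^n)/\mu(y^n))$. The sequences with a
given empirical distribution $q$ have total $\mu$-mass
$q^{\times n}\{y^n:q_{y^n}=q\}\le1$. Hence
$\sum_{y^n}\mu(y^n)\le(n+1)^{|\cY|}$. With
\[
B_n(t):=\min_{x^n}W_{x^n}\{\jmath_n(x^n,Y^n)\le nC+\sqrt n\,t-n^{1/4}\},
\]
Lemma \ref{con} for $c=e^{-n^{1/4}}$ reads
\begin{equation}
\Pj(k_n,n)\ge\E\,B_n(L_n)-(n+1)^{|\cY|}e^{-n^{1/4}}. \label{low}
\end{equation}

\noindent{\it Step (ii):} We show that
\begin{equation}
\liminf_{n\to\infty}B_n(t)\ge F(t)\qquad\text{for } t\ne0. \label{key}
\end{equation}
Let $x^n$ attain the minimum in $B_n(t)$, and let $P_n$ be its empirical
distribution. Pass to a subsequence along which $B_n(t)$ tends to its lower
limit and $P_n$ tends to some $P$.

Under $W_{x^n}$, the variable $\imath_n$ is a sum of $n$ independent bounded
terms, with mean $n\sum_xP_n(x)d(x)\le nC$ and variance $n\sum_xP_n(x)v(x)$.
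Likewise, $q_{Y^n}(y)$ is an average of $n$ independent indicators, and its
mean is $P_nW(y)$. Since $D(\cdot\|Q)$ is continuous, Chebyshev's inequality
and \eqref{id} give
\[
\frac{\jmath_n}{n}\to\sum_xP(x)d(x)-D(PW\|Q)=I(P)
\qquad\text{in probability.}
\]
If $I(P)<C$, it follows that $B_n(t)\to1$. If $I(P)=C$, we use
$\jmath_n\le\imath_n$, $\E\,\imath_n\le nC$, Proposition \ref{CLT} and
\eqref{opt} to obtain
\[
B_n(t)\ge W_{x^n}\Big\{\frac{\imath_n-\E\,\imath_n}{\sqrt n}
\le t-n^{-1/4}\Big\}\to\Phi_{V(P)}(t).
\]
Here $V(P)\in[V_-,V_+]$, so the limit is at least $F(t)$ by \eqref{mono}. This
proves \eqref{key}.

\noindent{\it Step (iii):} By \eqref{key}, the distribution functions
$F_n:=\min\{B_n,F\}$ converge to $F$ at every $t\ne0$. Since $B_n\ge F_n$,
\eqref{low} and Lemma \ref{avg} give $\liminf_n\Pj(k_n,n)\ge\Psi(R)$. Together
with the direct part, this proves \eqref{T1}.

\subsection{Optimal source length}\label{Sk}

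The error probability $\Pj(k,n)$ is nondecreasing in $k$. To see this, take a
code for $k+1$ letters. Extend each $m^k$ by the letter that gives the smallest
conditional error probability, and delete the last letter of the decoder's
estimate. The resulting code for $k$ letters has no larger error probability.

Now take nonzero $R'<\Psi^{-1}(\varepsilon)<R''$, and put
$k_n':=\lfloor(nC+\sqrt n\,R')/H\rfloor$ and
$k_n'':=\lfloor(nC+\sqrt n\,R'')/H\rfloor$. By \eqref{T1} and \eqref{quant}, we
have $\Pj(k_n',n)<\varepsilon<\Pj(k_n'',n)$ for large $n$. Hence
$k_n'\le\K(n,\varepsilon)<k_n''$. Letting $R'$ and $R''$ tend to
$\Psi^{-1}(\varepsilon)$, we obtain \eqref{T2}. This completes the proof of
Theorem \ref{main}. \hfill$\square$

\section{Discussion}\label{S6}

We have proved both parts of Theorem \ref{main} with one information density.
The converse involves no mixture over input types and no neighborhood of
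$\Pi$. It needs no Berry-Esseen estimate, and it never evaluates $V(P)$ outside
$\Pi$. Table \ref{tab} summarizes the differences from the earlier proofs.

\begin{table}[htbp]
\caption{Three proofs of Theorem \ref{main}}\label{tab}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & \cite{YH} & \cite{BHLSS} & this paper\\
\hline
direct part & header and two codes & one code & one code\\
\hline
reference in the converse & mixture over input types
 & mixture over input types & explicit function $\mu$\\
\hline
densities in the converse & one for each input type
 & one for each input type & $\imath_n$ only\\
\hline
infinite input alphabet & not treated & additional finite net
 & same proof (Remark \ref{inf})\\
\hline
\end{tabular}
\end{table}

The penalty in \eqref{pen} cannot be omitted. For the Z-channel, the noiseless
input $0$ has $d(0)=C$ and $v(0)=0$, although $V_->0$. The word $0^n$ has
$\imath_n=nC$ with probability one, so \eqref{key} would fail for $t<0$ with
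$\imath_n$ in place of $\jmath_n$. The same word has $\jmath_n=0$.

The function $\mu(y^n)=\max_q q^{\times n}(y^n)$ is Shtarkov's maximum
likelihood measure from universal source coding \cite{Sht}, and the bound on
its mass is the usual counting of types \cite{CK}. Other non-product references
are well established in channel coding. Examples are the mixture over input
types of Hayashi \cite{Hay}, the net of Tomamichel and Tan \cite{TT}, and the
permutation-invariant distributions of Polyanskiy \cite{Pol}. The advantage of
$\mu$ here is that its ratio to $Q^{\times n}$ is explicit, is at least one,
and supplies exactly the last term of \eqref{id}.

\begin{remark}\label{inf}
Input types are never counted, so the proof also applies when $\cY$ is finite
and $\{W_x\}$ is any compact set of distributions on $\cY$. Sums over $x$
become integrals, and Proposition \ref{KKT} holds by \cite{Kem}. Since
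$u|\log u|^j$ is continuous on $[0,1]$ for $j=1,2,3$, the functions $d$ and $v$
are continuous in $W_x$, and the terms of $\imath_n$ have bounded third
moments. This suffices for Chebyshev's inequality and Proposition \ref{CLT}.
The set $\Pi$ is weakly compact. The minimum in $B_n$ becomes an infimum, which
is still a distribution function because
$\jmath_n\le-n\log\min_yQ(y)$. In Step (ii), we take $x^n$ within $1/n$ of the
infimum and let $P_n$ converge weakly. For classical-quantum channels, the
corresponding result is \cite[Theorem 6.1]{BHLSS}, which is proved with a
finite net of output states.
\end{remark}

The argument is confined to classical channels and to the order $\sqrt n$. It
does not give the quantum results or the finer expansions of \cite{BHLSS}, nor
does it address the comparison with the separation scheme in \cite{YH}.

\end{document}
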